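\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,xcolor}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pdim}{\operatorname{pdim}}

\title{Auslander-Gorenstein monomial algebras with arbitrary quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a monomial algebra is Auslander-Gorenstein if and only if its Coxeter matrix, taken over the free group on the arrows, has a Bruhat-type factorisation with trivial left factor. No assumption is made on the quiver, the relations or the global dimension. For Nakayama algebras and 2-Gorenstein monomial algebras one commuting variable suffices, and the acyclic case of this statement is a theorem of Kl\'asz, Kleinau and Marczinzik. We also list all Auslander-Gorenstein Nakayama algebras in terms of plane trees, and we count the Auslander regular ones, both linear and cyclic, by a continued fraction.
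\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $A$ be a finite dimensional algebra over a field $K$, with minimal injective coresolution
\[0\to A_A\to I^0\to I^1\to I^2\to\cdots.\]
The algebra is \dfn{$k$-Gorenstein} if $\pdim I^d\le d$ for $d<k$. It is \dfn{Auslander-Gorenstein} if this holds for every $k$ and the coresolution is finite, and \dfn{Auslander regular} if moreover its global dimension is finite. Throughout, $A=KQ/I$ is \dfn{monomial}: $Q$ is a finite quiver with vertices $1,\dots,n$, and $I$ is an admissible ideal generated by paths. We study the following problem.

\begin{problem}\label{prob}
Determine the Auslander-Gorenstein monomial algebras, allowing oriented cycles and infinite global dimension.
\end{problem}

Kl\'asz \cite{Kla} described the 2-Gorenstein monomial algebras and reduced Problem \ref{prob} to Nakayama algebras. For acyclic $Q$, Kl\'asz, Kleinau and Marczinzik gave an answer in terms of the Coxeter matrix $C_A=-\omega_A^T\omega_A^{-1}$, where $\omega_A=(\dim e_jAe_i)_{i,j}$. Suppose that $Q$ is \dfn{naturally labelled}, so that $i<j$ for each arrow $i\to j$, and that $A$ is Nakayama or 2-Gorenstein. Their main theorem \cite[Theorem 1.3]{KKM} says that $A$ is Auslander regular exactly when $C_A=PU$, with $P$ a permutation matrix and $U$ upper triangular. This statement fails for cyclic Nakayama algebras with the cyclic labellings, and for general acyclic monomial algebras \cite[Example 4.10 and Remark 4.12]{KKM}.

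With Marquardt, the same authors extended the criterion to all naturally labelled acyclic algebras with property $\circledast$ \cite[Section 3.1]{KKMM}. This property demands that the minimal injective coresolution of each indecomposable projective ends in an indecomposable module, whose label is smaller than all earlier ones. They ask whether it can be relaxed or replaced.

For monomial algebras we remove all of these hypotheses, by letting the Cartan matrix record the paths themselves. Let $F$ be the free group on the arrows of $Q$. We view paths as elements of $F$, with trivial paths equal to $1$, and put
\[\omega_{ij}=\sum_{p\colon j\to i,\ p\notin I}p^{-1},\qquad
\omega^*_{ij}=\sum_{p\colon i\to j,\ p\notin I}p .\]
The matrix $\omega$ is invertible as a power series in the inverses of the arrows. We call
\[\cC_A=-\omega^*\omega^{-1}\]
the \dfn{universal Coxeter matrix}. For acyclic $Q$, sending every arrow to $1$ gives $C_A$. A \dfn{triangular factorisation} of $\cC_A$ is an equation $\cC_A=PDU$ in which
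\begin{itemize}
\item $P$ is a permutation matrix,
\item $D$ is diagonal with diagonal entries in $F$,
\item $U$ is a matrix of non-commutative polynomials in the arrows, whose constant term is diagonal with non-zero diagonal entries.
\end{itemize}
Our main result is the following.

\begin{theorem}[Theorem \ref{thm:main}]\label{intro:main}
A monomial algebra $A$ is Auslander-Gorenstein if and only if $\cC_A$ has a triangular factorisation.
\end{theorem}

As in \cite[Theorem 4.5]{KKM}, we read the rows of the Coxeter matrix as Euler characteristics of coresolutions. The new difficulty is that terms may cancel, so the shape of the coresolutions has to be deduced from the factorisation itself. The theorem becomes false if the arrows are allowed to commute (Example \ref{ex:local}). For quivers that are trees, it gives a criterion in terms of the ordinary Coxeter matrix (Corollary \ref{cor:tree}).

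For Nakayama and 2-Gorenstein algebras a single variable is enough. A \dfn{weight} is a map $w\colon Q_1\to\Z_{\ge0}$ such that $i<j$ for each arrow $i\to j$ of weight $0$. For instance, $w=1$ is a weight on every quiver. Extend $w$ to a homomorphism $F\to\Z$ and put
\[W(q)_{ij}=\sum_{p\colon j\to i,\ p\notin I}q^{w(p)},\qquad C_w=-W(q)^TW(q^{-1})^{-1}.\]
Weighted Cartan matrices such as $W(q)$ appear, for example, in \cite{BH}.

\begin{theorem}[Theorem \ref{thm:q}]
Let $A$ be a Nakayama algebra or a 2-Gorenstein monomial algebra, and let $w$ be a weight. Then $A$ is Auslander-Gorenstein if and only if $C_w=PDU$, where $P$ is a permutation matrix, $D$ is a diagonal matrix of integer powers of $q$, and $U$ is a matrix over $\mathbb{Q}[q]$ with $U(0)$ invertible and upper triangular.
\end{theorem}

The case $w=0$ is \cite[Theorem 1.3]{KKM}.

We then determine which Nakayama algebras pass these tests. Shen \cite{Sh} proved that a Nakayama algebra is Auslander-Gorenstein if and only if it is 2-Gorenstein and its syzygy filtered algebra, a smaller Nakayama algebra introduced by Sen, is Auslander-Gorenstein. We solve this recursion in Theorem \ref{thm:class}, which lists the algebras by periodic sequences of plane forests. This leads to their enumeration, left open in \cite{KKM} already for linear Nakayama algebras. Define polynomials by
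\begin{equation}\label{eq:p}
p_{-1}=0,\qquad p_0=x,\qquad p_{k+1}=p_k(1+p_k-p_{k-1}).
\end{equation}

\begin{theorem}[Theorem \ref{thm:count}]
The number $a_n$ of connected Auslander regular linear Nakayama algebras with $n$ simple modules is given by
\[\sum_{n\ge1}a_nx^n=\cfrac{p_0}{1-\cfrac{p_1}{1+p_0-\cfrac{p_2}{1+p_1-\cfrac{p_3}{1+p_2-\cdots}}}}\ .\]
\end{theorem}

The sequence begins $1,1,2,4,9,21,50,121,297,736$. Theorem \ref{thm:count} also counts the cyclic algebras, of finite and of infinite global dimension.

\section{Preliminaries}

We work with finite dimensional right modules and compose paths from left to right. We write $S_i$, $P(i)$ and $I(i)$ for the simple, indecomposable projective and indecomposable injective module at a vertex $i$. All resolutions and coresolutions are minimal.

\subsection{The Auslander-Reiten bijection}
We rely on two known results. The first has since been proved for all finite dimensional algebras \cite{KKMM}.

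\begin{theorem}[{\cite[Theorem 7.9]{Kla}, \cite[Remark 2.11]{KKM}}]\label{thm:AR}
For a monomial algebra $A$ the following are equivalent:
\begin{enumerate}[\rm (i)]
\item $A$ is Auslander-Gorenstein.
\item There is a permutation $\hat\psi$ such that each $I(i)$ has a finite projective resolution with last term $P(\hat\psi(i))$.
\item There is a permutation $\hat\sigma$ such that each $P(i)$ has a finite injective coresolution with last term $I(\hat\sigma(i))$.
\end{enumerate}
\end{theorem}

In this case $\hat\sigma=\hat\psi^{-1}$ by \cite[Proposition 5.4]{AR}, and $\hat\psi$ is the \dfn{Auslander-Reiten permutation}.

\begin{lemma}[{\cite[Lemma 2.14]{KKM}}]\label{lem:KKM}
Let $A$ be a 2-Gorenstein monomial algebra. If $P(i)$ is uniserial, all non-zero terms of its injective coresolution are indecomposable. Otherwise the coresolution has the form $0\to P(i)\to I(j)\oplus I(j')\to I(i)\to0$.
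\end{lemma}

\subsection{The covering quiver}
The quiver $\tQ$ has vertex set $Q_0\times F$, and an arrow $(i,\gamma)\to(j,\gamma a)$ for each arrow $a\colon i\to j$ and each $\gamma\in F$. The group $F$ acts on it from the left. A walk without backtracking spells a reduced word, so the underlying graph of $\tQ$ is a forest.

We write $x\le y$ if there is a directed path from $x$ to $y$ in $\tQ$. This path is unique, and we denote its vertex set by $[x,y]$. The path is \dfn{non-zero} if its image in $Q$ is not in $I$. Arrows are non-zero, and so are subpaths of non-zero paths. Put
\[\sP_x=\{y\mid\text{there is a non-zero path from $x$ to $y$}\},\qquad \sI_y=\{x\mid y\in\sP_x\}.\]
Then $\sP_x$ is a finite tree with root $x$. We call its maximal elements \dfn{tips}. A vertex is \dfn{below} $\sP_x$ if it is $\le$ some element of $\sP_x$.

Representations of $\tQ$ satisfying the lifted relations are the same as $F$-graded $A$-modules, see \cite{Gr}. The projective $P(x)$ and the injective $I(y)$ are one-dimensional at the vertices of $\sP_x$ and $\sI_y$, respectively, and zero elsewhere. Forgetting the grading is exact and preserves socles. Hence it takes the injective coresolution of $P(i,\gamma)$ to that of $P(i)$.

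Let $m^d_x(y)$ be the multiplicity of $I(y)$ in degree $d$ of the coresolution of $P(x)$. If it is non-zero, minimality and induction on $d$ give a path of length at least $d$ from $y$ to a vertex of $\sP_x$. Therefore
\[c_x(y)=\sum_{d\ge0}(-1)^dm^d_x(y)\]
is a finite sum. Exactness of the coresolution at a vertex $u$ gives
\begin{equation}\label{eq:euler}
\sum_{y\in\sP_u}c_x(y)=\begin{cases}1&\text{if }u\in\sP_x,\\0&\text{otherwise.}\end{cases}
\end{equation}

The entries of $\cC_A$ lie in the ring of formal sums $\sum_{\gamma\in F}n_\gamma\gamma$, with $n_\gamma\in\Z$, that have for each $N$ only finitely many terms of exponent sum at least $-N$. We have
\begin{equation}\label{eq:entries}
(\cC_A)_{ij}=-\sum_{\gamma\in F}c_{(i,1)}(j,\gamma)\,\gamma .
\end{equation}
Indeed, let $C'$ be the matrix given by the right-hand side. Equation \eqref{eq:euler} for $x=(i,1)$ and $u=(l,\beta)$ says that $\beta$ has the same coefficient in $(-C'\omega)_{il}$ and in $\omega^*_{il}$.

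\subsection{Nakayama algebras}\label{subsec:nak}
A connected \dfn{Nakayama algebra} has as its quiver a linearly oriented line or an oriented cycle, and is called linear or cyclic accordingly. Its indecomposable modules are uniserial, so the non-zero terms of their resolutions and coresolutions are indecomposable.

A \dfn{Kupisch function} of period $n$ is a non-decreasing map $f\colon\Z\to\Z$ with $f(i)>i$ and $f(i+n)=f(i)+n$. We do not require $n$ to be minimal. These maps go back to Gustafson \cite{Gu}. Such an $f$ defines a Nakayama algebra $A_f$ with vertices $\Z/n$ and $\dim P(i)=f(i)-i$. If $f(i)=i+1$ for some $i$, then $A_f$ is a product of linear Nakayama algebras. Otherwise it is cyclic.

For $a<b\le f(a)$, let $M(a,b)$ be the uniserial module with composition factors $S_a,\dots,S_{b-1}$, and let $M(a,a)=0$. Then $P(a)=M(a,f(a))$ and $\Omega M(a,b)=M(b,f(a))$. The indecomposable injectives are the modules $M(g(b),b)$, where $g(b)=\min\{a\mid f(a)\ge b\}$.

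We regard $\Z$ as a forest in which $f(v)$ is the parent of $v$, as in \cite{KMMRS,GHJMRS}. The \dfn{leaves} are the vertices outside $f(\Z)$. We call $v$ \dfn{junior} if it has a smaller sibling, that is, if $f(v-1)=f(v)$. Thus $M(g(b),b)$ is non-projective exactly when $b$ is a leaf, and $P(v)$ is non-injective exactly when $v$ is junior. The \dfn{height} of $v$ is
\[h(v)=\sup\{k\ge0\mid v\in f^k(\Z)\}.\]

\section{The Auslander-Gorenstein property and the Coxeter matrix}

We first express the factorisation in terms of the functions $c_x$.

\begin{lemma}\label{lem:least}
The matrix $\cC_A$ has a triangular factorisation if and only if every set $\supp c_x$ has a least element $\sigma(x)$ and $\sigma$ is a bijection of the vertex set of $\tQ$. In this case $P_{ij}=1$ exactly when $\sigma(i,1)$ lies over $j$.
\end{lemma}

\begin{proof}
Suppose that $\cC_A=PDU$ and $P_{ij}=1$, and put $\gamma=D_{jj}$. Row $i$ of $\cC_A$ is $\gamma$ times row $j$ of $U$. By \eqref{eq:entries}, the support of $c_{(i,1)}$ contains $(j,\gamma)$, and each of its elements has the form $(l,\gamma p)$ with $p$ a word in the arrows. The support lies in one component of $\tQ$. The reduced walk from $(j,\gamma)$ to $(l,\gamma p)$ spells $p$, so it is a directed path. Hence $(j,\gamma)$ is the least element. The action of $F$ gives $\sigma(i,\beta)=(j,\beta\gamma)$, so $\sigma$ is bijective.

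Conversely, write $\sigma(i,1)=(j_i,\gamma_i)$. Since $\sigma$ is an equivariant bijection, $i\mapsto j_i$ is a permutation. Each $\supp c_x$ is finite, as its elements are $\ge\sigma(x)$ and below $\sP_x$. We obtain the factorisation by taking $\gamma_i^{-1}$ times row $i$ of $\cC_A$ as row $j_i$ of $U$.
\end{proof}

\begin{lemma}\label{lem:shape}
Let $x$ and $y$ be vertices of $\tQ$.
\begin{enumerate}[\rm (a)]
\item Every element of $\supp c_x$ is below $\sP_x$. If $y$ is below $\sP_x$ and $y\ge x$, then $y\in\sP_x$.
\item If two different arrows starting at $y$ end below $\sP_x$, then $y\in\sP_x$.
\item If $y\in\sP_x$ and exactly $r$ arrows lead from $y$ into $\sP_x$, then $c_x(y)=1-r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part of (a) was noted above. The second holds because subpaths of non-zero paths are non-zero. In (b), the vertex $y$ lies on the reduced walk between two elements of the connected set $\sP_x$. For (c), part (a) and \eqref{eq:euler} give
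\[\sum_{z\in\sP_x,\ z\ge u}c_x(z)=1\qquad\text{for all }u\in\sP_x.\]
From this equation for $u=y$, subtract the equations for the $r$ immediate successors of $y$ in $\sP_x$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $A$ be a Nakayama algebra or a 2-Gorenstein monomial algebra. Then the non-zero terms of the coresolution of $P(x)$ form one of the following:
\begin{enumerate}[\rm (a)]
\item a finite or infinite sequence $I(z_0),I(z_1),\dots$ with $z_0>z_1>\cdots$;
\item a sequence of two terms $I(y_1)\oplus I(y_2)$, $I(z)$ with $z<y_1$ and $z<y_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If all non-zero terms are indecomposable, minimality gives (a). Otherwise Lemma \ref{lem:KKM} shows that the terms are $I(y_1)\oplus I(y_2)$ and $I(z)$, where $y_1,y_2$ are the tips of $\sP_x$. By Lemma \ref{lem:shape}(c), the function $c_x$ is negative at the vertex where $\sP_x$ branches. This vertex must be $z$.
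\end{proof}

\begin{theorem}\label{thm:main}
For every monomial algebra $A$ the following are equivalent:
\begin{enumerate}[\rm (i)]
\item $A$ is Auslander-Gorenstein.
\item $\cC_A$ has a triangular factorisation $PDU$.
\end{enumerate}
In this case the non-zero entry in column $j$ of $P$ is in row $\hat\psi(j)$.
\end{theorem}

\begin{proof}
Assume (i). By Lemma \ref{lem:two}, the vertex of the last term in the coresolution of $P(x)$ is the least element of $\supp c_x$. Theorem \ref{thm:AR} and Lemma \ref{lem:least} give (ii) and the description of $P$.

Now assume (ii), and let $\sigma$ be the bijection of Lemma \ref{lem:least}. We show that each $P(x)$ has a finite coresolution with last term $I(\sigma(x))$. Then (i) follows from Theorem \ref{thm:AR}. We repeatedly use that all tips and branch vertices of $\sP_x$ lie in $\supp c_x$, by Lemma \ref{lem:shape}(c), and are therefore $\ge\sigma(x)$.

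\medskip
\noindent\textbf{Step 1.} \emph{If $y$ is a tip of some $\sP_u$, there is a vertex $s(y)$ with}
\[\sI_y=\sP_{s(y)}=[s(y),y].\]
\emph{If $y\neq y'$ are tips of the same $\sP_u$, then $s(y)$ and $s(y')$ are incomparable.}

Put $x=\sigma^{-1}(y)$. As $y$ is maximal in $\sP_u$, the left side of \eqref{eq:euler} equals $c_x(y)$, which is non-zero. Hence $u\in\sP_x$ and $c_x(y)=1$. By Lemma \ref{lem:shape}(a) and (c), $y$ is a tip of $\sP_x$. All tips are $\ge y$, so $\sP_x=[x,y]$, and then $\supp c_x=\{y\}$. Now \eqref{eq:euler}, applied to all vertices, says that $\sI_y=\sP_x$. So we take $s(y)=x$.

Both $s(y)$ and $s(y')$ are $\le u$. If $s(y)\le s(y')$, then $s(y')\in[s(y),y]=\sI_y$. Hence $y\in\sP_{s(y')}=[s(y'),y']$, which is impossible for two different tips.

\medskip
\noindent\textbf{Step 2.} \emph{Suppose that at least two arrows start at $v$, and put $x=\sigma^{-1}(v)$. Then $v\in\sP_x$, and the trees $\sP_x$ and $\sP_v$ branch only at $v$ and have the same two tips $y_1,y_2$. Moreover $s(y_1),s(y_2)<x$, and}
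\begin{equation}\label{eq:three}
c_x=\delta_{y_1}+\delta_{y_2}-\delta_v,
\end{equation}
\emph{where $\delta_y$ is the indicator function of $y$.}

Let $y$ be a tip of $\sP_v$, so that $s(y)\le v$. We claim that $s(y)\notin\sP_x$. Suppose otherwise. Then $v\in\sP_x$ by Lemma \ref{lem:shape}(a). All tips of $\sP_x$ are $\ge v\ge s(y)\ge x$, so they lie in the chain $\sP_{s(y)}$. Thus $\sP_x$ is a chain, and $v$ is its tip because $c_x(v)\ne0$. By Step 1, $\sI_v$ is a chain. But $\sP_v$ has a second tip $y'$, and $\sI_v$ contains the incomparable vertices $s(y)$ and $s(y')$. This proves the claim.

Equation \eqref{eq:euler} for $u=s(y)$ now reads
\begin{equation}\label{eq:branch}
\sum_{z\in[v,y]}c_x(z)=0\qquad\text{for every tip $y$ of }\sP_v.
\end{equation}
So each such $[v,y]$ contains an element of $\supp c_x$ other than $v$. Hence every arrow starting at $v$ ends below $\sP_x$. By Lemma \ref{lem:shape}(b) we get $v\in\sP_x$. By Lemma \ref{lem:shape}(a), all these arrows end in $\sP_x$, and $\supp c_x\subseteq\sP_x$.

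We can therefore evaluate \eqref{eq:branch} by Lemma \ref{lem:shape}(c). The term $c_x(v)$ is at most $-1$. There is at most one positive term, and it equals $1$ and comes from a tip of $\sP_x$. It follows that exactly two arrows start at $v$, and that $[v,y]$ contains a tip of $\sP_x$ and no branch vertex of $\sP_x$ except $v$. Every tip or branch vertex of $\sP_x$ lies in $\sP_v$, and hence in some $[v,y]$. So $\sP_x$ branches only at $v$ and has two tips $y_1,y_2$, and \eqref{eq:three} holds.

Finally, let $y$ be a tip of $\sP_v$, say with $y\ge y_k$. The chain $\sI_{y_k}$ contains $x$ and $s(y)$. Since $s(y)\le v$ and $s(y)\notin\sP_x$, we have $s(y)<x$. Then $x\in\sI_y$, so $y\in\sP_x$ and $y=y_k$.

\medskip
\noindent\textbf{Step 3.} \emph{In Step 2 we have $x=v$, and $P(v)$ has the coresolution}
\[0\to P(v)\to I(y_1)\oplus I(y_2)\to I(v)\to0 .\]

Inserting \eqref{eq:three} into \eqref{eq:euler} for the vertices $u\le v$ gives
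\begin{equation}\label{eq:cross}
[s(y_1),v]\cup[s(y_2),v]=\sI_v,\qquad [s(y_1),v]\cap[s(y_2),v]=[x,v].
\end{equation}
Let $u_k$ be the vertex directly before $x$ in $[s(y_k),v]$. Then $u_1\ne u_2$ and $u_1\notin\sI_{y_2}$.

Suppose that $x\ne v$, and consider $c_v$. By Lemma \ref{lem:shape}(a) and (c), every element of $\supp c_v$ that is $\ge u_1$ lies in $[u_1,v]\cup\{y_1,y_2\}$. The set $\sP_{u_1}$ contains all of these vertices except $y_2$, and $\sP_x$ contains all of them except $u_1$. Since $u_1,x\notin\sP_v$, equation \eqref{eq:euler} shows that $c_v$ sums to zero over both sets. Hence $c_v(u_1)=c_v(y_2)=1$. By symmetry $c_v(u_2)=1$. Thus $\sigma(v)\le u_1$ and $\sigma(v)\le u_2$, which gives two different paths from $\sigma(v)$ to $x$. This is impossible in a forest, so $x=v$.

The injective envelope of $P(v)$ is $I(y_1)\oplus I(y_2)$. By \eqref{eq:cross}, the cokernel has the dimension vector of $I(v)$. At the vertex $v$ the embedding is a map $K\to K^2$ with both components non-zero, so every arrow inside $\sI_v$ acts non-trivially on the cokernel. The cokernel thus has simple socle at $v$ and is isomorphic to $I(v)$.

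\medskip
\noindent\textbf{Step 4.} \emph{If at most one arrow starts at a vertex $x$, then $\sP_x$ is a chain.}

Otherwise $\sP_x$ branches at some $v\neq x$. Let $y_1,y_2$ be the tips of $\sP_v$. By Steps 2 and 3, $\sI_v$ is the union of the non-trivial paths $[s(y_1),v]$ and $[s(y_2),v]$, which meet only in $v$. Say $x$ lies on the first, so that $x$ and $s(y_2)$ are incomparable. As $\sP_x$ branches at $v$, it has a tip $y\in[v,y_2]$. Then $\sI_y$ contains $x$ and $s(y_2)$, although it is a chain by Step 1.

\medskip
\noindent\textbf{Step 5.} \emph{If $\sP_x=[x,y]$ is a chain, the coresolution of $P(x)$ is finite and ends in $I(\sigma(x))$.}

All summands $I(z)$ in the coresolution have $z\le y$. Fix $z_0\le y$ and restrict representations to the subquiver $[z_0,y]$, which with its relations defines a linear Nakayama algebra $B$. For $z\le y$, the module $I(z)$ restricts to the indecomposable injective $B$-module at $z$ if $z\in[z_0,y]$, and to zero otherwise. The restricted complex is exact, and its differentials still vanish on socles. So it is the minimal injective coresolution of the restriction of $P(x)$, which is uniserial. Its non-zero terms are therefore indecomposable, with strictly decreasing vertices.

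In particular, $I(z_0)$ occurs at most once in the whole coresolution of $P(x)$. As $z_0$ was arbitrary, $\supp c_x$ is the set of all vertices that occur. Now take $z_0=\sigma(x)$. Then no summand is lost under restriction, and the assertion follows.

\medskip
Step 3 treats the vertices with at least two outgoing arrows, and Steps 4 and 5 treat all others.
\end{proof}

\begin{corollary}\label{cor:tree}
Let $A=KQ/I$, where the underlying graph of $Q$ is a tree and $I$ is admissible. Then $A$ is Auslander regular if and only if, for every natural labelling, $C_A=PU$ with $P$ a permutation matrix and $U$ upper triangular.
\end{corollary}

\begin{proof}
The algebra is monomial and has finite global dimension. Each component of $\tQ$ is a copy of $Q$, and $(C_A)_{ij}=-c_i(j)$. If $A$ is Auslander regular, the first non-zero entry of row $i$ is in column $\sigma(i)$ for every natural labelling. This gives the factorisation.

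Conversely, for a natural labelling let $\sigma(i)$ be the column of the first non-zero entry in row $i$. Since $C_A=PU$, this is the only permutation of the vertices with $(C_A)_{i,\sigma(i)}\neq0$ for all $i$. So it does not depend on the labelling. If there is no path from $\sigma(i)$ to $j$, some natural labelling puts $j$ before $\sigma(i)$, and hence $c_i(j)=0$. Now apply Lemma \ref{lem:least} and Theorem \ref{thm:main}.
\end{proof}

\begin{theorem}\label{thm:q}
Let $A$ be a Nakayama algebra or a 2-Gorenstein monomial algebra, and let $w$ be a weight. The following are equivalent:
\begin{enumerate}[\rm (i)]
\item $A$ is Auslander-Gorenstein.
\item $C_w=PDU$, where $P$ is a permutation matrix, $D$ is a diagonal matrix of integer powers of $q$, and $U$ is a matrix over $\mathbb{Q}[q]$ with $U(0)$ invertible and upper triangular.
\end{enumerate}
In this case $P$ is the same as in Theorem \ref{thm:main}.
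\end{theorem}

\begin{proof}
A path of length $\ell$ has weight at least $\lfloor\ell/n\rfloor$. Hence the substitution $\gamma\mapsto q^{w(\gamma)}$ is defined on the entries of $\omega^{-1}$, and it takes $\cC_A$ to the expansion of $C_w$ in $\mathbb{Q}((q^{-1}))$.

In a row vector, say that the coefficient of $q^k$ in column $j$ has position $(k,j)$, and order positions lexicographically. Then (ii) says that all entries of $C_w$ are Laurent polynomials, and that the least non-zero positions of the rows lie in pairwise different columns.

By \eqref{eq:entries}, a vertex $(j,\gamma)$ of $\tQ$ contributes to the position $(w(\gamma),j)$. This position increases strictly along arrows. In case (a) of Lemma \ref{lem:two}, the terms of the coresolution thus have pairwise different positions. The row then consists of Laurent polynomials exactly when the coresolution is finite, and in that case its least position belongs to the last term. In case (b) the coresolution is finite, and again the least position belongs to the last term. So (ii) is equivalent to condition (iii) of Theorem \ref{thm:AR}.
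\end{proof}

\begin{example}\label{ex:five}
Let $Q$ be the oriented 5-cycle with arrows $a_i\colon i\to i+1$, and let $I=\langle a_1a_2,a_2a_3,a_4a_5\rangle$. This is \cite[Example 4.10]{KKM}, where $C_A$ is not of the form $PU$ for any cyclic labelling. Give $a_5$ weight $1$ and the other arrows weight $0$. Then
\[-C_w=\begin{pmatrix}0&1&0&q^{-1}&-q^{-1}\\0&0&1&0&0\\0&0&0&0&1\\-1&1&-1&0&1\\0&q&0&0&0\end{pmatrix}.\]
The least positions of the rows lie in columns $4,3,5,1,2$, so $A$ is Auslander-Gorenstein.
\end{example}

The next example shows why Theorem \ref{thm:main} needs non-commuting variables.

\begin{example}\label{ex:local}
The algebra $A=K\langle a,b\rangle/\langle a^2,b^2,ba\rangle$ has basis $1,a,b,ab$. It is local with two-dimensional socle, so it is not even 1-Gorenstein. We have $\omega^*=(1+a)(1+b)$ and $\omega=(1+b^{-1})(1+a^{-1})$. If $a$ and $b$ are made to commute, $\cC_A$ becomes the monomial $-ab$, which has the form $PDU$.
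\end{example}

\section{Auslander-Gorenstein Nakayama algebras and plane trees}

Let $f$ be a Kupisch function of period $n$. We call a vertex $v$ \dfn{exposed} if it has a sibling $u<v$ with $h(u)\ge h(v)$. The following lemma is Shen's reduction \cite{Sh}, iterated and written in terms of $f$. We give a short proof from Theorem \ref{thm:AR}.

\begin{lemma}\label{lem:height}
The algebra $A_f$ is Auslander-Gorenstein if and only if $h(z)\le h(v)$ whenever $v$ is exposed and $v<z<f(v)$.
\end{lemma}

\begin{proof}
Put $X=f(\Z)$. For a leaf $b$, define $x_0=g(b)$, $x_1=b$ and $x_{k+2}=f(x_k)$. Then $x_2$ is the least element $b^+$ of $X$ above $b$. The module $M(g(b),b)$ has finite projective dimension exactly when $x_{d+1}=x_{d+2}$ for some $d$. For the least such $d$, the last term of the resolution is $P(x_d)$, and we put $\psi(b)=x_d$. This vertex is junior.

So $\psi$ is a partial map from leaves to junior vertices that commutes with adding $n$. Modulo $n$ these two sets have the same size. By Theorem \ref{thm:AR}, $A_f$ is Auslander-Gorenstein if and only if $\psi$ is surjective, and also if and only if $\psi$ is everywhere defined and injective.

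The restriction $f'$ of $f$ to $X$ becomes a Kupisch function after renumbering $X$ in increasing order. Let $\psi'$ be its partial map. If $y$ is a leaf of $f'$ and $f(b)=y$, then $b$ is a leaf of $f$, and $b^+$ is the least $a\in X$ with $f(a)\ge y$. The sequence attached to $y$ is therefore $x_2,x_3,\dots$, and
\begin{equation}\label{eq:psi}
\psi'(y)=\psi(b),
\end{equation}
where one side is defined exactly when the other is. We claim that $A_f$ is Auslander-Gorenstein if and only if $A_{f'}$ is Auslander-Gorenstein and
\begin{equation}\label{eq:star}
f(v)=v^+\quad\text{for every junior leaf }v.
\end{equation}

Suppose that $A_f$ is Auslander-Gorenstein. By \eqref{eq:psi}, the map $\psi'$ is everywhere defined and injective. A junior leaf $v$ equals $\psi(b)=x_d$ for some $b$. Since $x_k\in X$ for $k\ge2$, we have $d=1$. So $v=b$ and $x_2=x_3$, which is \eqref{eq:star}.

For the converse, let $v$ be junior. If $v$ is a leaf, then $\psi(v)=v$ by \eqref{eq:star}. If $v\in X$ is junior for $f'$, it lies in the image of $\psi$ by \eqref{eq:psi}. In the remaining case, $b=v-1$ is a leaf with $x_2=v$ and $x_3=x_4=f(v)$, so $\psi(b)=v$. Hence $\psi$ is surjective, and the claim follows.

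For vertices $v$ of height $0$, the condition of the lemma is \eqref{eq:star}. For vertices of positive height it is the condition of the lemma for $f'$, because passing to $f'$ lowers all heights in $X$ by one. If $X\ne\Z$, then $f'$ has smaller period and we conclude by induction. If $X=\Z$, then $A_f$ is selfinjective and no vertex is exposed.
\end{proof}

We now describe the forest by means of its spine, compare \cite[Section 3]{GHJMRS}. The periodic sets $f^k(\Z)$ stabilise at the set of vertices of infinite height, which we call the \dfn{spine}. Number it as $\cdots<s_{-1}<s_0<s_1<\cdots$. The map $f$ permutes the spine and preserves the order, so $f(s_t)=s_{t+c}$ for an integer $c\ge1$, the \dfn{shift} of $f$.

The global dimension of $A_f$ is finite exactly when $c=1$. Indeed, for $c=1$ the non-decreasing sequence $a,b,f(a),f(b),\dots$ attached to $M(a,b)$ eventually lies in the spine, so two consecutive terms agree. For $c\ge2$ the sequence attached to $M(s_0,s_1)$ increases strictly.

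Each sibling of $s_t$ is the root of a finite plane tree, formed by its descendants. Let $L_t$ and $R_t$ be the ordered lists of these trees for the siblings smaller and larger than $s_t$, respectively. The sequence $(L_t,R_t)_{t\in\Z}$ has period $m$, where $m$ is the number of spine vertices modulo $n$.

Define the \dfn{level} by $\ell(s_t)=t$ and $\ell(f(v))=\ell(v)+c$. As $f$ is non-decreasing, the vertices are ordered first by level, and within a level from left to right. The latter means that two vertices are ordered like the siblings on their orbits just before the orbits merge. Conversely, take any $c\ge1$ and any periodic sequence of pairs of finite lists of finite plane trees. The same rule orders the resulting vertices like $\Z$, and the parent map is a Kupisch function. These data therefore describe all Kupisch functions, up to the choice of origin.

A finite plane tree is \dfn{strict} if the heights of the children of each vertex increase strictly from left to right. A single vertex is a strict tree of height $0$.

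\begin{theorem}\label{thm:class}
Let $f$ have shift $c$ and sequence $(L_t,R_t)_{t\in\Z}$. Then $A_f$ is Auslander-Gorenstein if and only if the following hold:
\begin{enumerate}[\rm (a)]
\item All trees in all $L_t$ and $R_t$ are strict. Their heights increase strictly along each $L_t$ and decrease weakly along each $R_t$.
\item If $c\ge2$, then every $R_t$ is empty.
\item If $R_t$ contains a tree of height $k$ and $j\ge1$, then the trees in $R_{t+j}$ have height at most $k+j$, and the trees in $L_{t+j}$ have height less than $k+j$.
\end{enumerate}
\end{theorem}

\begin{proof}
The roots of the trees in $R_t$ are always exposed, because of their sibling $s_t$. Spine vertices are never exposed, because they have different parents.

Suppose that the condition of Lemma \ref{lem:height} holds, and let $v$ be exposed of level $t$. As $h(v)$ is finite, no spine vertex lies strictly between $v$ and $f(v)$. Considering $s_{t+1}$ gives $c=1$, and considering $s_t$ gives $v>s_t$. Then $f(v)\ge s_{t+1}>v$, so $f(v)=s_{t+1}$ and $v$ is a root of $R_t$. This proves (b) and shows that only the roots of the lists $R_t$ are exposed. The latter statement is equivalent to all trees being strict and the heights increasing strictly along each $L_t$.

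It remains to translate the condition of Lemma \ref{lem:height} for $c=1$ and a root $v$ of $R_t$ of height $k$. The vertices strictly between $v$ and $s_{t+1}$ are
\begin{itemize}
\item the later roots of $R_t$,
\item the vertices of level $t$ in the trees of $R_{t+j}$ for $j\ge1$, which have depth $j$,
\item the vertices of level $t+1$ in the trees of $L_{t+j}$ for $j\ge1$, which have depth $j-1$.
\end{itemize}
A tree of height $k'$ has a vertex of depth $e$ and height greater than $k$ exactly when $k'>k+e$. So the first group gives the weak decrease in (a), and the other two give (c).
\end{proof}

\begin{example}
In Example \ref{ex:five}, the values of $f$ at $1,\dots,5$ are $3,4,6,6,8$. We have $c=1$ and $m=2$, and may take $s_0=3$ and $s_1=6$. Then $R_0$ is the tree with root $4$ and child $2$, the list $L_1$ is the single vertex $5$, and $L_0$ and $R_1$ are empty.
\end{example}

\begin{remark}
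The 2-Gorenstein monomial algebras are described by quivers and relations in \cite[Theorem 4.1]{Kla}. By \cite[Theorem 5.1]{Kla}, cutting such an algebra at its vertices of degree four gives a product of Nakayama algebras, which is Auslander-Gorenstein exactly when the original algebra is. Together with these results, Theorem \ref{thm:class} gives a combinatorial answer to Problem \ref{prob}.
\end{remark}

\section{Enumeration of Auslander-Gorenstein Nakayama algebras}

We count trees by their number of vertices. Let $\tau_k$ be the generating function of strict trees of height $k$. The root of a strict tree has at most one subtree of each height, so
\[\tau_0+\dots+\tau_k=x\prod_{j<k}(1+\tau_j).\]
Comparing with \eqref{eq:p}, we see that $p_k$ counts the strict trees of height at most $k$, and that $\tau_k=p_k-p_{k-1}$. The limit $p_\infty\in\Z[[x]]$ counts all strict trees. As $x$ divides every $p_k$, there are unique power series $Z_0,Z_1,\dots$ with constant term $1$ such that
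\begin{equation}\label{eq:Z}
Z_k=1+p_{k-1}-\frac{p_{k+1}}{Z_{k+1}}.
\end{equation}

\begin{theorem}\label{thm:count}
Let $a_n$ be the number of connected Auslander regular linear Nakayama algebras with $n$ simple modules. Let $b_{n,c}$ be the number of Kupisch functions of period $n$ and shift $c$ whose algebra is cyclic and Auslander-Gorenstein. Then
\begin{align*}
\sum_{n\ge1}a_nx^n&=\frac{x}{Z_0},\\
\sum_{n\ge1}b_{n,1}\frac{x^n}{n}&=\sum_{k\ge0}\log\frac{1-\tau_k}{Z_k},\\
\sum_{n\ge1}b_{n,c}\frac{x^n}{n}&=-\log(1-p_\infty)\qquad\text{for }c\ge2.
\end{align*}
The cyclic algebras counted by $b_{n,c}$ form $\frac1n\sum_{d\mid n}\varphi(n/d)\,b_{d,c}$ isomorphism classes, where $\varphi$ is Euler's function. They are Auslander regular exactly when $c=1$.
\end{theorem}

\begin{proof}
We encode the case $c=1$ by labelled lattice paths and then decompose the paths by altitude, following the method of Flajolet \cite{Fl}.

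\medskip
\noindent\textbf{Paths.} Consider paths with up, down and horizontal steps on the altitudes $0,1,2,\dots$, in which a down step is never directly followed by an up step. An up step ending at altitude $k$ is labelled by a strict tree of height at most $k$. A horizontal step at altitude $k$ is labelled by a strict tree of height $k$. We count paths by the total number of vertices in their labels.

A path gives a sequence $(L_t,R_t)$ as follows. Removing the root from the label of the $t$-th up step leaves $L_t$, and the removed root accounts for $s_t$. The labels of the horizontal steps before the next up step form $R_t$. Only up steps raise the altitude, so conditions (a) and (c) of Theorem \ref{thm:class} hold.

Conversely, the sequence prescribes the altitudes of the horizontal steps, and down steps between them occur only in a run directly before a horizontal step. Conditions (a) and (c) ensure that these runs have non-negative length and that the up steps have permitted labels. Hence the $m$-periodic sequences satisfying (a) and (c), with some $R_t$ non-empty, correspond bijectively to the closed paths with $m$ up steps, read cyclically from a chosen up step.

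Let $E_k$ count the paths from altitude $k$ to altitude $k$ that never go below $k$. Let $H_k$ count those that are empty, or start with an up step and return to $k$ only at the end. Two non-empty paths of the latter kind cannot follow each other directly. Cutting at the horizontal steps of altitude $k$ therefore gives
\[E_k=\frac{H_k}{1-\tau_kH_k},\qquad H_k=1+p_{k+1}E_{k+1}.\]
For $k\ge1$ it follows that
\begin{equation}\label{eq:H}
H_{k-1}=\frac{1+p_{k-1}H_k}{1-\tau_kH_k},\qquad\text{that is,}\qquad \frac1{H_{k-1}}=1-\frac{p_k}{H_k^{-1}+p_{k-1}}.
\end{equation}
So the series $H_k^{-1}+p_{k-1}$ satisfy \eqref{eq:Z}, and hence $Z_k=H_k^{-1}+p_{k-1}$.

\medskip
\noindent\textbf{Linear algebras.} Put $G=\sum a_nx^n$. Kupisch functions with $f(0)=1$, together with a period, correspond to non-empty lists of connected linear Nakayama algebras. For such an $f$, the orbit of every non-positive integer passes through $1$. So $c=1$, and we may take $s_0=1$.

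For $c=1$, the equality $f(s_0-1)=s_0$ means that no vertex $z$ satisfies $z<s_0<f(z)$. Such vertices are those of level $-1$ in some $R_t$ and those of level $0$ in some $L_t$, with $t\ge0$. Thus the equality holds if and only if
\begin{equation}\label{eq:cut}
\text{for all $t\ge0$, the heights in $R_t$ are $\le t$ and the heights in $L_t$ are $<t$.}
\end{equation}
For an $m$-periodic sequence it suffices to impose \eqref{eq:cut} for $0\le t<m$. This also implies all instances of Theorem \ref{thm:class}(c) in which $t$ and $t+j$ lie in different periods $\{rm,\dots,rm+m-1\}$.

One period therefore corresponds to an initial up step ending at altitude $0$, followed by a path that does not end in a down step. We complete this path by down steps to altitude $0$. As $p_0=\tau_0=x$, we obtain
\[\frac1{1-G}=1+xE_0=\frac1{1-xH_0}.\]
Hence $G=xH_0=x/Z_0$.

\medskip
\noindent\textbf{Cyclic algebras.} Choosing a Kupisch function and a spine vertex $s_0$ modulo $n$ is the same as choosing an $m$-periodic sequence and one of the $n$ vertices of a period as the origin. So counting Kupisch functions with weight $x^n/n$ amounts to counting sequences with weight $x^n/m$.

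For any fixed $c$, the sequences with all $R_t$ empty contribute $\sum_m p_\infty^m/m=-\log(1-p_\infty)$. This settles the case $c\ge2$.

For $c=1$, the other sequences contribute the closed paths with at least one up step, taken up to rotation and each divided by its number of rotational symmetries. If the least altitude of such a path is $k$, it has a horizontal step at altitude $k$. Cutting before these steps gives a cyclic sequence of blocks, each counted by $\tau_kH_k$. After removing the paths without up steps, the contribution is $\log(1-\tau_k)-\log(1-\tau_kH_k)$.

The functions with non-cyclic algebra are cyclic sequences of linear algebras. They contribute $-\log(1-G)=-\log(1-\tau_0H_0)$, which we subtract. Thus
\begin{equation}\label{eq:cyc}
\sum_{n\ge1}b_{n,1}\frac{x^n}{n}=-\log(1-p_\infty)+\sum_{k\ge0}\log(1-\tau_k)-\sum_{k\ge1}\log(1-\tau_kH_k).
\end{equation}
By \eqref{eq:H} we have $1-\tau_kH_k=Z_kH_k/H_{k-1}$ for $k\ge1$, so
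\[\prod_{k=1}^N(1-\tau_kH_k)=H_N\prod_{k=0}^NZ_k .\]
Moreover $Z_k-1=-\tau_k-\tau_{k+1}+p_{k+1}(Z_{k+1}-1)/Z_{k+1}$. Since $x^{k+1}$ divides $\tau_k$, iterating this identity shows that $x^{k+1}$ divides $Z_k-1$. Hence $H_N$ tends to $1/(1-p_\infty)$, and \eqref{eq:cyc} becomes the stated formula.

Finally, two cyclic Nakayama algebras are isomorphic exactly when their Kupisch functions differ by a change of origin. The shift and the conditions of Theorem \ref{thm:class} do not depend on the chosen period. Burnside's lemma now gives the number of isomorphism classes.
\end{proof}

\begin{example}
Expanding the series gives the following numbers of connected Auslander regular Nakayama algebras, up to isomorphism.
\[\begin{array}{l|ccccccc}
n&1&2&3&4&5&6&7\\\hline
\text{linear}&1&1&2&4&9&21&50\\
\text{cyclic}&0&1&3&8&18&44&99
\end{array}\]
\end{example}

\end{document}
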